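# Absence of Vogel-Fulcher-Tammann Freezing in Artificial Square Ice Established by Reflection Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** X-ray photon correlation spectroscopy (XPCS) has been taken to show that artificial square ice freezes into a glass, following a Vogel-Fulcher-Tammann law. We prove that this cannot happen in a perfect array of Ising macrospins with bounded reversal barriers. The proof keeps the full magnetostatic interaction between islands of finite size. Any scattering signal that is insensitive to the antiferromagnetic order relaxes within a time $C\tau_0\exp(E/k_\mathrm{B}T)$, where $C$ and $E$ depend on neither the temperature nor the size of the array. This holds above, at and below the ordering transition. The reason is that every amorphous pattern of moments costs a free energy proportional to its area, which no boundary can supply. We also bound the initial decay time at the structural Bragg peaks explicitly, and show that the amorphous order left after a quench is at most proportional to the strength of quenched disorder.

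---

Artificial spin ices (ASI) are lithographic arrays of single-domain nanomagnets whose stray fields compete with one another [1]. When the islands are small enough to reverse thermally, the array becomes a kinetic Ising system with an energy fixed by magnetostatics. The square array orders into a pattern of type-I vertices through a continuous transition [2,3]. It is therefore a natural place to ask whether frustration alone can make a glass.

Morley *et al.* [4] measured the relaxation time $t_\mathrm{r}$ of such an array by XPCS at a structural Bragg peak. They fitted it to the Vogel-Fulcher-Tammann (VFT) form $t_\mathrm{r}\propto\exp[T_\mathrm{A}/(T-T_0)]$ with $T_0=178\pm5$ K, inferred a glassy state, and left its nature open. VFT fits have also been applied to magnetometry [5] and to ac susceptibility [6], although Pohlit *et al.* [6] found that the resulting interaction energies disagree with magnetostatics. XPCS has since been used to follow walls between ordered domains [7], and Crater *et al.* [8] report a change from Arrhenius to VFT behavior when many islands are removed.

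Fits over a finite temperature range cannot establish or exclude a divergence, and general theory does not decide the matter either. Montanari and Semerjian [9] bound the relaxation time of short-range systems by a point-to-set correlation length, but that length must be found separately. Some disorder-free planar spin models do relax more slowly than any Arrhenius law [10]. Here we settle the question for the macrospin model of square ice. We bound its point-to-set correlations at every temperature, and deduce that the XPCS relaxation time is at most Arrhenius.

We measure lengths in units of $a/\sqrt2$, where $a$ is the ASI lattice constant. The islands then occupy the sites $i=(x,y)$ of a square lattice. We take $N=L^2$ of them, with $L$ even and periodic boundary conditions. The planes halfway between adjacent rows or columns, which we call walls, divide space into columnar cells. One island has a rigid, bounded magnetization $\mathbf M_0(\mathbf r)$ of nonzero total moment and stays clear of the walls. Its shape and texture are otherwise arbitrary. The magnetization $\mathbf M_i$ of every other island is obtained by mirroring $\mathbf M_0$ in the walls as an axial vector.

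For an elongated island lying along a diagonal, this construction gives square ice in a type-I state, with moments along $((-1)^y,(-1)^x)$. The islands of Ref. [4] fit in their cells, since their length and width add up to less than $a$. Uniformly magnetized spheres give the point-dipole model.

Each island may be reversed, so that $\mathbf M=\sum_i s_i\mathbf M_i$ with $s_i=\pm1$. The magnetostatic energy is

$$
\mathcal E[\mathbf M]=\mu_0\max_\psi\int\left(\mathbf M\cdot\nabla\psi-\tfrac12|\nabla\psi|^2\right)d^3r. \tag{1}
$$

This gives $H(s)=\text{const}-\frac12\sum_{i\ne j}J_{ij}s_is_j$, with periodic images included. The couplings have both signs and obey $|J_{ij}|\le J/d_{ij}^3$. Here $d_{ij}$ is the maximum-norm distance on the torus and $J$ is independent of $L$. Hence $\sum_j|J_{ij}|\le h\equiv14J$. The mirrors preserve the couplings and can carry any site to any other.

We write $\beta=1/k_\mathrm{B}T$, $\mu$ for the Gibbs distribution, $\langle\cdot\rangle$ for its average, and $\|f\|^2=\langle f^2\rangle$. Island $i$ reverses at a rate $w_i(s)$, about which we assume only detailed balance and

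$$
w_i(s)\ge\tau_0^{-1}e^{-\beta E_\mathrm{b}} \tag{2}
$$

for some fixed $E_\mathrm{b}$. This covers Néel-Brown activation over bounded barriers, which may vary between islands and depend on the local field.

The magnetic amplitude reaching a detector pixel, and its intermediate scattering function, are

$$
X=\sum_i\phi_is_i,\qquad F(t)=\langle X(0)X(t)\rangle. \tag{3}
$$

The weights $\phi_i$ contain the illumination, form factor and phase, and vanish outside an $\ell\times\ell$ spot. We take them real and not all zero. The correlations of real and imaginary parts, or of different pixels, simply add. We require $\sum_i\phi_i=0$, which says that the ordered state does not scatter into the pixel. This holds, for example, at a structural Bragg peak when an even square is uniformly illuminated. A leakage $\zeta=\sum_i\phi_i$ can be assigned to one spin, and changes $\sqrt{F(t)}$ by at most $|\zeta|$.

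Our main result is the following. *For every such $X$ and every $\delta\in(0,1)$ there are finite constants $C$, $E$ and $L_0$, independent of temperature, such that for all $T>0$ and $L\ge L_0$*

$$
F(t)\le\delta F(0)\qquad\text{whenever}\qquad t\ge C\tau_0\,e^{E/k_\mathrm{B}T}. \tag{4}
$$

Taking $\delta=1/e$ bounds $t_\mathrm{r}$. This excludes a VFT law with any $T_0>0$, any other divergence at positive temperature, and super-Arrhenius growth as $T\to0$.

We begin the proof by showing that the type-I state is stiff. For real numbers $f_i$, define a symmetric matrix $A$ by $f\cdot Af=\frac12\sum_{i,j}J_{ij}(f_i-f_j)^2$. Since $\sum_jJ_{ij}$ is the same on all sites,

$$
\mathcal E\Big[\sum_if_i\mathbf M_i\Big]=e_0\sum_if_i^2+\tfrac12f\cdot Af, \tag{5}
$$

where $e_0$ is the energy per island of the state $s\equiv1$. Let $\nabla_bf=f_i-f_j$ on a nearest-neighbor bond $b=(i,j)$. We claim that

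$$
f\cdot Af\ge\kappa\sum_b(\nabla_bf)^2, \tag{6}
$$

with $\kappa>0$ independent of $L$.

To see this, let $\Psi$ be the maximizing potential in Eq. (1) for $s\equiv1$. By mirror symmetry it is constant on each wall. The walls intersect, so we may set it to zero on all of them. In each cell it therefore solves a Dirichlet problem that does not involve $L$. The field $\mathbf B=\sum_i\mathbf M_i-\nabla\Psi$ is divergence-free.

The normal component of $\mathbf B$ cannot vanish identically on any face of a cell. If it did, the harmonic function $\Psi$ would have zero Cauchy data there, and so would vanish in the cell outside the convex hull of the island. Both $\mathbf B$ and $\nabla\Psi$ would then integrate to zero over the cell, contradicting the nonzero moment.

We can thus place a smooth bump $\chi_b$ on the face crossed by each bond, with flux $\Phi_b=\int\chi_b\,\mathbf B\cdot d\mathbf S\ne0$. We take the bumps small enough to have disjoint supports, and repeat them by symmetry. In Eq. (1) use the trial potential equal to $f_i\Psi$ in cell $i$, plus $\sum_bc_b\chi_b$. Integration by parts gives

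$$
\tfrac12f\cdot Af\ge\mu_0\sum_b\Big(c_b\Phi_b\nabla_bf-\tfrac12c_b^2\int|\nabla\chi_b|^2\Big).
$$

Optimizing each $c_b$ proves Eq. (6), with $\kappa=\mu_0\min_b\Phi_b^2/\int|\nabla\chi_b|^2$. The minimum runs over only four symmetry classes of bonds.

Next we need reflection positivity, which is known for point dipoles [11,12] and follows for extended islands from Eq. (1). Cut the torus into halves along two opposite walls. Let $\bar\jmath$ be the mirror image of $j$, and put $K_{ij}=J_{i\bar\jmath}$ for $i,j$ in the left half. Let $\mathbf M=\sum_if_i\mathbf M_i$ be supported in that half, with mirror image $\Theta\mathbf M$. Then

$$
\mathcal E[\mathbf M\pm\Theta\mathbf M]=2\mathcal E[\mathbf M]\mp f\cdot Kf.
$$

For the upper sign the optimal potential is odd about the cuts. The energy is then twice the maximum of Eq. (1) over left-half potentials that vanish on the cuts. For the lower sign any left-half potential can be extended evenly, so the energy is at least twice the unrestricted maximum. Hence $K$ is positive semidefinite.

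The Gaussian domination argument of Fröhlich *et al.* [13] now applies. Put

$$
Z(\xi)=\sum_s\exp\left[-\tfrac\beta2(s-\xi)\cdot A(s-\xi)\right].
$$

The two halves are coupled by the kernel $\exp(\beta f\cdot Kf')$, which is positive semidefinite. The Cauchy-Schwarz inequality gives $Z(\xi)^2\le Z(\xi')Z(\xi'')$, where $\xi'$ and $\xi''$ are the mirror-symmetric extensions of the two halves of $\xi$.

By Eq. (6), $Z$ attains its maximum. Choose a maximizer with the fewest bonds on which $\nabla_b\xi\ne0$. If there were such a bond, reflecting in its wall would give two maximizers, one with fewer such bonds. The maximizer is therefore constant, and $Z(\xi)\le Z(0)$. Equivalently, for any $\phi$ of zero sum,

$$
\langle e^{\phi\cdot s}\rangle\le\exp\left(\phi\cdot A^{-1}\phi/2\beta\right). \tag{7}
$$

If $\phi\cdot s=\sum_bg_b\nabla_bs$, then Eq. (6) gives $\phi\cdot A^{-1}\phi=\max_f(2\phi\cdot f-f\cdot Af)\le\sum_bg_b^2/\kappa$. Thus

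$$
\Big\langle\exp\sum_bg_b\nabla_bs\Big\rangle\le\exp\Big(\frac1{2\beta\kappa}\sum_bg_b^2\Big). \tag{8}
$$

Everything below also holds for the sixteen-vertex model, which keeps only the couplings $J_1$ between perpendicular islands and $-J_2$ between collinear islands at a vertex, with $J_1>J_2\ge0$. There $K$ consists of blocks with eigenvalues $J_1\pm J_2$. One may take $\kappa=J_1-J_2$, because at each vertex the squared differences along the four sides sum to at least those along the two diagonals.

Equation (8) puts a price on frozen patterns. Let $S(p|q)$ denote relative entropy, and let $\mu_\Lambda$ be the marginal of $\mu$ on a region $\Lambda$. Any distribution $p$ on $\Lambda$ and any function $u$ obey the Gibbs variational inequality $\langle u\rangle_p\le S(p|\mu_\Lambda)+\ln\langle e^u\rangle$. Let $m_i=\langle s_i\rangle_p$, and choose $u=\beta\kappa\sum_{b\subset\Lambda}\nabla_bm\,\nabla_bs$. Equation (8) gives

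$$
\frac\kappa2\sum_{b\subset\Lambda}(\nabla_bm)^2\le k_\mathrm{B}T\,S(p|\mu_\Lambda). \tag{9}
$$

This is an instance of the Bobkov-Götze duality [14]. A pattern that varies from site to site thus has an extensive excess free energy, even at the critical temperature.

We compare this cost with what a boundary can supply. Consider a subset of an $R\times R$ box that meets each row and column in an interval. A shift by a vector of maximum norm $k$ moves at most $\min(2kR,R^2)$ of its sites out of it, and there are at most $8k$ such vectors. The sum of $|J_{ij}|$ between the subset and its complement is therefore at most

$$
W_R=8JR\,(3+2\ln R). \tag{10}
$$

Now let $\Lambda$ be the box. Freeze the spins outside it in a configuration $\eta$ drawn from equilibrium, as in the construction of Bouchaud and Biroli [15], and let $\gamma_\eta$ be the conditional distribution inside. Since $\mu_\Lambda$ is the average of $\gamma_{\eta'}$ over an independent copy $\eta'$, Jensen's inequality bounds $\ln\mu_\Lambda$ below by the average of $\ln\gamma_{\eta'}$. Terms that depend only on the inside or only on the outside cancel, leaving the area law [16]

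$$
\langle S(\gamma_\eta|\mu_\Lambda)\rangle\le\beta\sum_{i\in\Lambda,\,j\notin\Lambda}J_{ij}\langle s_is_j\rangle\le\beta W_R. \tag{11}
$$

The temperature cancels between Eqs. (9) and (11). The pattern $m^\eta$ imposed by the frozen surroundings obeys

$$
\sum_{b\subset\Lambda}\big\langle(\nabla_bm^\eta)^2\big\rangle\le2W_R/\kappa. \tag{12}
$$

Per bond, this vanishes as $(\ln R)/R$. There is no amorphous point-to-set order at any temperature.

To apply this to the XPCS signal, write $X=\sum_bg_b\nabla_bs$ using bonds within the spot, which is possible because $\sum_i\phi_i=0$. For a box $\Lambda$ containing the spot, let $Y_\Lambda$ be the conditional mean of $X$ given the spins outside. The norm of such a conditional mean can only decrease as the box grows.

For $R\ge3$, each symmetry class has at least $R^2/4$ bonds in an $R\times R$ box. Each of these can be mapped onto a given bond of the same class in the spot, and the image of the box lies within distance $R$ of the spot. If $\Lambda$ extends at least $R$ beyond the spot on every side, Eq. (12) and the triangle inequality therefore give

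$$
\|Y_\Lambda\|^2\le\Big(\sum_b|g_b|\Big)^2\,\frac{64J}{\kappa}\,\frac{3+2\ln R}{R}. \tag{13}
$$

Now we turn to the dynamics, following the strategy of Ref. [9]. Let $s^i$ denote $s$ with spin $i$ reversed, and define the Dirichlet form

$$
\mathcal D(f)=\tfrac12\sum_i\big\langle w_i\,[f(s^i)-f(s)]^2\big\rangle.
$$

A box of side $R$ relaxes in a time controlled by $W_R$, by the canonical path method [17]. Join any two configurations $s,s'$ of the box by correcting the spins one at a time, row by row. Just before step $k$ the configuration $u$ agrees with $s'$ on the first $k-1$ sites and with $s$ on the rest. Let $\tilde u$ make the opposite choice. The map $(s,s')\mapsto(u,\tilde u)$ is a bijection, and

$$
H(u)+H(\tilde u)-H(s)-H(s')=\sum_{i<k\le j}J_{ij}(s_i-s_i')(s_j-s_j')\le4W_R.
$$

Write the variance of $f$ as $\frac12\sum_{s,s'}\gamma_\eta(s)\gamma_\eta(s')[f(s)-f(s')]^2$. Apply the Cauchy-Schwarz inequality along the $R^2$ steps, sum over $\tilde u$, and use Eq. (2). The result is

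$$
\mathrm{Var}_{\gamma_\eta}f\le t_\Lambda\,\mathcal D_\eta(f),\qquad t_\Lambda=R^2\tau_0\,e^{\beta(E_\mathrm{b}+4W_R)}, \tag{14}
$$

where $\mathcal D_\eta$ is the Dirichlet form of the box with $\eta$ fixed.

Take $f(s)$ to be the mean of $X(t)$ starting from $s$. By detailed balance, $F(t)=\int e^{-\lambda t}d\rho(\lambda)$ for a positive measure $\rho$ on $\lambda\ge0$. Hence $\|f\|^2=F(2t)\le F(t)$, and $\mathcal D(f)=\int\lambda e^{-2\lambda t}d\rho\le F(t)/(et)$. Split

$$
F(t)=\langle Y_\Lambda f\rangle+\langle(X-Y_\Lambda)f\rangle.
$$

The first term is at most $\|Y_\Lambda\|\,\|f\|$. In the second we may subtract the conditional mean of $f$, so Eq. (14) bounds it by $\|X\|\sqrt{t_\Lambda\mathcal D(f)}$. Therefore

$$
\sqrt{\frac{F(t)}{F(0)}}\le\frac{\|Y_\Lambda\|}{\|X\|}+\sqrt{\frac{t_\Lambda}{et}}. \tag{15}
$$

Equation (4) follows if a single box gives $\|Y_\Lambda\|^2\le\delta\|X\|^2/4$ at all temperatures, since it then suffices that $t\ge4t_\Lambda/(e\delta)$.

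Let $x_-$ and $x_+$ be the smallest and largest nonzero values of $|X|$, and let $P$ be the probability that $X\ne0$. Pick a site with $\phi_i\ne0$. Given the other spins, at least one value of $s_i$ makes $X$ nonzero, and each value has probability at least $e^{-2\beta h}/2$. Thus

$$
\|X\|^2\ge x_-^2P,\qquad P\ge\tfrac12e^{-2\beta h}. \tag{16}
$$

For any fixed $\beta_1$, Eqs. (13) and (16) supply one box that works for all $\beta\le\beta_1$. This already excludes a divergence at positive temperature.

At low temperature the signal $\|X\|$ is itself exponentially small, and a relative estimate is needed. Call a bond broken if $\nabla_bs\ne0$. As in the work of Bricmont and Fontaine [18], Gaussian domination bounds the probability of broken bonds. Setting $g_b=\pm2\beta\kappa$ on $\nu$ chosen bonds in Eq. (8) shows that they are all broken, with prescribed signs, with probability at most $e^{-2\beta\kappa\nu}$. Among $n_\mathrm{b}$ bonds, therefore,

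$$
\mathrm{Prob}(\text{at least }\nu\text{ are broken})\le\left(2n_\mathrm{b}e^{-2\beta\kappa}\right)^\nu. \tag{17}
$$

Put $\epsilon=\delta x_-^2/(4x_+^2)$, and fix integers $\nu>h/\kappa$ and $n\ge2\nu/\epsilon$. Choose concentric boxes $\Lambda_1\subset\dots\subset\Lambda_{n+1}$, starting from the spot. Make each shell $\Lambda_{k+1}\setminus\Lambda_k$ so thick that the sum of $|J_{ij}|$ between $\Lambda_k$ and the outside of $\Lambda_{k+1}$ is at most $\kappa/4$. Let $n_\mathrm{b}$ count the bonds in the largest box. None of these choices involves $T$ or $L$.

Let $q_k$ be the probability that $X\ne0$ given the spins outside $\Lambda_k$. For large $\beta$, Eq. (17) shows that a shell is uniformly $+1$ with probability at least $1/4$, and likewise for $-1$. It also gives $P\le2n_\mathrm{b}e^{-2\beta\kappa}$, since $X\ne0$ requires a broken bond. Changing the spins beyond shell $k$ alters $q_k$ by a factor of at most $e^{\beta\kappa}$. Averaging over those spins, we find that whenever shell $k$ is uniform,

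$$
q_k\le4e^{\beta\kappa}P\le8n_\mathrm{b}e^{-\beta\kappa}.
$$

The shells are disjoint and connected. If fewer than $\nu$ bonds are broken, fewer than $\nu$ shells fail to be uniform. Moreover $\langle q_n^2\rangle\le\langle q_k^2\rangle=\langle q_k\mathbf 1_{X\ne0}\rangle$ for every $k\le n$. Averaging over $k$, and using Eqs. (16) and (17), gives

$$
\frac{\langle q_n^2\rangle}{P}\le8n_\mathrm{b}e^{-\beta\kappa}+\frac\nu n+2(2n_\mathrm{b})^\nu e^{-2\beta(\nu\kappa-h)}. \tag{18}
$$

The right side is at most $\epsilon$ once $\beta$ exceeds some $\beta_1$. Since $|Y_{\Lambda_n}|\le x_+q_n$, we obtain $\|Y_{\Lambda_n}\|^2\le\delta\|X\|^2/4$ for all $\beta\ge\beta_1$. The larger of this box and the one chosen for $\beta\le\beta_1$ works at every temperature. This completes the proof of Eq. (4).

The Arrhenius form cannot be improved. The initial decay rate is $\Gamma=\mathcal D(X)/\|X\|^2$, and Jensen's inequality gives $F(t)\ge F(0)e^{-\Gamma t}$. Detailed balance gives $\mathcal D(X)\le2\sum_i\langle w_iX^2\rangle$, with the sum over the spot, so $t_\mathrm{r}\ge1/(2\ell^2\max w)$. If every reversal has a positive barrier, $\ln(t_\mathrm{r}/\tau_0)$ therefore lies between two positive multiples of $1/T$ at low temperature.

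The constants that our proof gives in Eq. (4) are very large and grow with the spot, so they do not predict laboratory times. The initial rate, however, obeys a bound of practical size. We have $\mathcal D(X)=2\bar w\sum_i\phi_i^2$, where $\bar w$ is the mean reversal rate of an island, weighted by $\phi_i^2$. The second-order term of Eq. (7) then gives

$$
\frac1\Gamma\le\frac{k_\mathrm{B}T}{2\bar w}\,\frac{\phi\cdot A^{-1}\phi}{\phi\cdot\phi}.
$$

Consider the usual fourfold-symmetric array, uniformly illuminated at a structural Bragg peak. There $\phi$ is a combination of $(-1)^x$ and $(-1)^y$. By mirror symmetry both are eigenvectors of $A$. Both are also fully polarized type-II states, so Eq. (5) gives the eigenvalue $2\Delta$, where $\Delta$ is their energy per island above the ground state. At every temperature and array size, therefore,

$$
\frac1\Gamma\le\frac{k_\mathrm{B}T}{4\Delta}\,\frac1{\bar w}. \tag{19}
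$$

This is a rigorous form of the link between relaxation rate and structure factor found by de Gennes [19].

Morley *et al.* report a stretching exponent of $1.0\pm0.1$, and for an exponential decay $t_\mathrm{r}=1/\Gamma$. As an estimate, point dipoles coupled only at a vertex have $\Delta=2(J_1-J_2)=(3\sqrt2-2)E_\mathrm{i}$, where $E_\mathrm{i}$ is the coupling of collinear neighbors. Their two values, $E_\mathrm{i}=3.0\times10^{-21}$ J and $1.2\times10^{-21}$ J, give $k_\mathrm{B}T/4\Delta\approx0.13$ and $0.32$ at 250 K, and less on cooling. Independent islands have $t_\mathrm{r}=0.5/\bar w$. On this estimate the Bragg signal relaxes no more slowly than that of independent islands with the same mean reversal rate.

Finally we consider an array that is imperfect and out of equilibrium. Add to $H$ a term $V$ made of bounded fields and of coupling changes with $|\delta J_{ij}|\le J/d_{ij}^3$. Let $\max|V|\le vN$, and let $h'$ bound the total local field. The rates obey Eq. (2) and detailed balance for the new Gibbs distribution $\mu'$. Start from any state, including a single configuration, and let $m_i(t)$ be the mean spins at time $t$. *For every $R$ dividing $L$,*

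$$
\frac1N\sum_b[\nabla_bm(t)]^2\le\frac2\kappa\left[2v+\frac{6W_R}{R^2}+(k_\mathrm{B}T\ln2+2h')\,e^{-t/t_R}\right], \tag{20}
$$

*where $t_R=[2+R^2(\ln2+2\beta h')]\,R^2\tau_0\,e^{\beta(E_\mathrm{b}+8W_R)}$.*

The proof is a quantitative version of Holley's free-energy argument [20]. Tile the torus with $R\times R$ boxes $B$. Let $\pi=\prod_B\pi_B$ be the Gibbs distribution with the couplings between boxes removed, and let $\gamma'_\eta$ be the conditional distribution of a box under $\mu'$. By Eq. (10),

$$
|\ln(\mu'/\pi)|\le2\beta NW_R/R^2,\qquad|\ln(\gamma'_\eta/\pi_B)|\le4\beta W_R.
$$

For a product reference, $S(p|\pi)\le\sum_B\langle S(p_\eta|\pi_B)\rangle_p$, where $p_\eta$ is $p$ conditioned on the outside of $B$ [21]. Hence

$$
S(p|\mu')\le\sum_B\langle S(p_\eta|\gamma'_\eta)\rangle_p+6\beta NW_R/R^2.
$$

Any two distributions on a finite set obey $S(p|\gamma)\le[2+\ln(1/\min\gamma)]\,\mathrm{Var}_\gamma\sqrt{p/\gamma}$ [22]. Here $\ln(1/\min\gamma'_\eta)\le R^2(\ln2+2\beta h')$, and Eq. (14) holds with $W_R$ doubled. The sum over boxes is therefore at most $t_R\,\mathcal D(\sqrt{p/\mu'})$, with $\mathcal D$ now taken for $\mu'$. Along the evolution, $-dS(p_t|\mu')/dt\ge\mathcal D(\sqrt{p_t/\mu'})$ [22]. Integrating from $S(p_0|\mu')\le N(\ln2+2\beta h')$ gives

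$$
S(p_t|\mu')\le6\beta NW_R/R^2+N(\ln2+2\beta h')\,e^{-t/t_R}.
$$

Since $S(p_t|\mu)\le S(p_t|\mu')+2\beta vN$, Eq. (9) applied to the whole torus yields Eq. (20).

The left side of Eq. (20) is an Edwards-Anderson parameter from which the type-I order has been removed. In a large array at long times it is at most $4v/\kappa$. A perfect array thus loses all amorphous memory of its preparation at every $T>0$, whatever its distribution of bounded barriers. A fraction $c$ of missing islands corresponds to $v\le ch$, so it can sustain amorphous order of at most $O(c)$. The bound is informative only for weak disorder, and does not constrain the heavily diluted arrays of Ref. [8].

To summarize, the XPCS relaxation time of a perfect square ice is bounded by an Arrhenius law at every temperature, with the long-range magnetostatic interaction included in full. The mirror symmetry of the array makes any frozen amorphous pattern cost an extensive free energy. This rules out amorphous order in equilibrium, and after a quench it limits such order to an amount set by the disorder.

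These results do not dispute the data of Ref. [4], nor the usefulness of a VFT fit over a limited range. They show that $T_0$ cannot be a temperature at which identical, regularly placed macrospins freeze collectively. A true arrest would need something outside this model, such as disorder in the couplings or internal degrees of freedom of the islands. The oxidized edges identified by Morley *et al.* are one candidate. Imaging $\bar w$ on the same array that is measured by XPCS would test Eq. (19), and so separate the slowing of individual islands from that of the array.
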